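\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\OO{{\mathcal O}}
\def\fp{{\mathfrak p}}
\def\fl{{\mathfrak l}}
\def\fa{{\mathfrak a}}
\def\Gal{{\rm Gal}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{On the monogenicity of imaginary cyclic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all imaginary cyclic number fields whose ring of integers has a power basis. Apart from the quadratic fields, they form three explicit families, and there are at most four of them in each degree greater than $2$. This solves Hasse's problem for imaginary cyclic fields, extending to all degrees the solution of M.-N.~Gras in degree~$4$.

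We also determine the monogenic abelian fields of prime-power conductor and degree at least $4$. This proves a conjecture of Gallas on Gaussian periods.
\end{abstract}

\section{Introduction}

A number field $K$ is {\it monogenic} if its ring of integers $\OO_K$ is equal to $\Z[\alpha]$ for some $\alpha$, which we then call a {\it generator}. Hasse's problem asks for a characterization of these fields. It is open even for abelian fields; see the survey of Nakahara~\cite{Nak}.

Every quadratic field is monogenic. So are the fields
\begin{equation}\label{classical}
\Q(\zeta_m),\qquad \Q(\zeta_m)^+=\Q(\zeta_m+\zeta_m^{-1}),\qquad \Q(\zeta_{4m}-\zeta_{4m}^{-1}),
\end{equation}
where $\zeta_m$ is a primitive $m$-th root of unity and $K^+$ denotes the maximal real subfield of $K$. As M.-N.~Gras~\cite{G84} pointed out in 1984, no other monogenic abelian field of degree greater than $4$ was known. She proved that there is no other in prime degree at least $5$~\cite{G86}, and that there are only finitely many in each degree prime to $6$~\cite{G86b}.

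Imaginary fields have even degree and are not covered by these two theorems. Gras~\cite{G81} showed that exactly two imaginary cyclic quartic fields are monogenic. Motoda, Nakahara, and Shah~\cite{MNS} studied the compositum of an imaginary quadratic field and a real abelian field of coprime conductors. Ranieri~\cite{Ran} obtained finiteness results for imaginary abelian fields of degree $2d$ with $d>1$ prime to $6$.

In this article we solve Hasse's problem for imaginary cyclic fields of every degree.

\begin{theorem}\label{main1}
An imaginary cyclic field of degree greater than $2$ is monogenic if and only if it is one of the following:
\begin{itemize}
\item[{\rm (i)}] $\Q(\zeta_q)$, where $q>3$ is a power of an odd prime;
\item[{\rm (ii)}] $\Q(\sqrt{-1},\,\zeta_q+\zeta_q^{-1})$, where $q>3$ is a power of a prime $p\equiv 3\pmod 4$;
\item[{\rm (iii)}] $\Q(\zeta_q-\zeta_q^{-1})$, where $q\geq16$ is a power of $2$.
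\end{itemize}
\end{theorem}

The field in (ii) is $\Q(\zeta_{4q}-\zeta_{4q}^{-1})$, so all of these fields occur in (\ref{classical}). Since at most two odd prime powers $q$ share a value of $\varphi(q)$, there are at most four such fields in any given degree. In degree $6$, for example, they have conductors $7$, $9$, $28$, and $36$.

Much of the proof applies to non-cyclic fields as well. Khan, Nakahara, Sekiguchi, and Uehara~\cite{KNSU} recently showed that certain composita of a quadratic field $k$ with a field of coprime conductor are not monogenic. These include $k\,\Q(\zeta_p)$ with $k$ real, and $k\,\Q(\zeta_m)^+$ with $k$ of discriminant less than $-4$. Both are special cases of our second theorem.

\begin{theorem}\label{main2}
Let $K$ be an imaginary abelian field of degree greater than $2$ whose relative discriminant over $K^+$ is neither $(1)$ nor $(4)$. Then $K$ is monogenic if and only if $K=\Q(\zeta_q)$ for a prime power $q$, or $K=\Q(\zeta_q-\zeta_q^{-1})$ for a power $q$ of $2$.
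\end{theorem}

The field $\Q(\zeta_{15})$ and the fields in (ii) show that both exclusions are necessary.

A related question concerns the subfields of $\Q(\zeta_p)$ for a prime $p$. On the basis of computations in degrees up to $250$, Gallas~\cite{Gal} conjectured that the Gaussian period of degree $n\geq4$ generates the ring of integers of its field only when $p=n+1$ or $p=2n+1$. This follows from the next theorem, on which the previous two also depend.

\begin{theorem}\label{main3}
Let $K$ be a monogenic abelian field of degree at least $4$, other than a real quartic field, in which an odd prime $p$ is totally ramified. Then, for some power $q$ of $p$, the field $K$ is $\Q(\zeta_q)$, or $\Q(\zeta_q)^+$, or $k(\zeta_q)^+$ for an imaginary quadratic field $k$ unramified at $p$.
\end{theorem}

\begin{corollary}\label{cor}
An abelian field of degree at least $4$ whose conductor is an odd prime power $q$ is monogenic if and only if it is $\Q(\zeta_q)$ or $\Q(\zeta_q)^+$. In particular, Gallas's conjecture is true.
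\end{corollary}

Every abelian field of $2$-power conductor occurs in (\ref{classical}), and so is monogenic. The last alternative in Theorem~\ref{main3} does occur for $k=\Q(\sqrt{-1})$ and $k=\Q(\sqrt{-3})$. We do not decide whether it occurs for other $k$, and we do not classify the real cyclic fields in general.

The proofs concern the differences $\alpha-\sigma\alpha$ between a generator and its conjugates. When a prime is totally ramified, the norms of these differences satisfy congruences of a kind discovered by M.-N.~Gras~\cite{G86,G86b}; we derive them by the local method of Lenstra, Cougnard, and G.~Gras (see~\cite{GG}). We solve these congruences in all degrees by means of a theorem of Hanson and Petridis~\cite{HP} on sumsets in finite fields. The remaining ramified primes are then controlled by the classical count of Galois-invariant principal ideals in a cyclic field, as in Zantema~\cite{Zan}. This gives Theorem~\ref{main3}.

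To find a totally ramified prime in an imaginary field, we show that the conjugates of $\alpha$ lie on a line unless the field is cyclotomic. Statements of this type go back to work of Bremner~\cite{Bre} and Robertson~\cite{Rob} on cyclotomic fields, and Ranieri~\cite{Ran} proved one for abelian fields of conductor prime to $6$. We need to allow all conductors, and for this we use Ungar's theorem~\cite{Ung} on the directions determined by a planar set.

\section{Preliminaries on ramification and roots of unity}

\subsection{Ramification in abelian fields}

Let $K\subset\C$ be an abelian field of degree $n$ with Galois group $G$, and write $N$ for the norm from $K$ to $\Q$. For a prime $p$, let $I_p\subset G$ be the inertia group and $e_p$ its order. For a prime $\fp$ of $K$ above $p$ and $\sigma\neq1$, put
\[
i_p(\sigma)=\min_{x\in\OO_K}v_\fp(x-\sigma x).
\]
This depends only on $p$ and on the subgroup generated by $\sigma$. It is $0$ if $\sigma\notin I_p$, and it is $1$ if $\sigma\in I_p$ does not have $p$-power order. The {\it tame character} $\theta_\fp:I_p\to(\OO_K/\fp)^\times$ has as its kernel the Sylow $p$-subgroup of $I_p$, and satisfies
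\begin{equation}\label{tame}
\sigma z/z\equiv\theta_\fp(\sigma)^{v_\fp(z)}\pmod\fp\qquad(\sigma\in I_p,\ z\in K^\times).
\end{equation}
See \cite[Ch.~IV]{Ser} for these facts. We say that the prime $2$ is {\it minimally ramified} if the conductor of $K$ is divisible by $4$ but not by $8$.

\begin{lemma}\label{ram}
\begin{itemize}
\item[{\rm (a)}] If $p$ is odd, then $I_p$ is cyclic of order $ep^a$ with $e\mid p-1$. If $\sigma\in I_p$ has order $p^{a-j}$ with $0\leq j<a$, then $i_p(\sigma)=1+e(1+p+\cdots+p^j)$.
\item[{\rm (b)}] The group $I_2$ has order $2^a$ for some $a$. If $2$ is minimally ramified, then $a=1$ and $i_2(\sigma)=2$ for the nontrivial $\sigma\in I_2$. If $I_2$ is cyclic and $2$ is not minimally ramified, then $i_2(\sigma)=1+2^{j+1}$ for $\sigma\in I_2$ of order $2^{a-j}>1$. If $I_2$ is not cyclic, then $i_2(\sigma)\leq e_2$ for all $\sigma\neq1$.
\item[{\rm (c)}] If $\sigma\neq1$ generates $I_p$, then $i_p(\sigma)$ is prime to $e_p$, unless $p=2$ and $2$ is minimally ramified.
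\end{itemize}
\end{lemma}

\begin{proof}
By local class field theory, $I_p$ is a quotient of $\Z_p^\times$, and its upper ramification groups are the images of the groups $1+p^j\Z_p$ \cite[Ch.~XV]{Ser}. For odd $p$, the positive upper jumps are therefore $1,\ldots,a$. If $2$ is minimally ramified, the only jump is $1$. In the other cases where $I_2$ is cyclic, it is generated by the image of $5$, and the upper jumps are $2,\ldots,a+1$. Passing to the lower numbering gives the stated formulas.

A non-cyclic finite quotient of $\Z_2^\times$ is $(\Z/2^k\Z)^\times$ for some $k$. The filtration is then that of $\Q(\zeta)$ with $\zeta=\zeta_{2^k}$, where $i_2(\sigma)=v_\fp(\zeta-\sigma\zeta)\leq v_\fp(2)$.

In (c), the value of $i_p(\sigma)$ is $1$ if $I_p$ is not a $p$-group. Otherwise it is $2$ for odd $p$, and $3$ for $p=2$ outside the excluded case.
\end{proof}

Now suppose that $\OO_K=\Z[\alpha]$. Then $\alpha-\sigma\alpha$ divides $x-\sigma x$ for all $x\in\OO_K$, so
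\begin{equation}\label{val}
v_\fp(\alpha-\sigma\alpha)=i_p(\sigma)\qquad\mbox{for all $p$ and all $\fp\mid p$.}
\end{equation}
In particular, {\it the difference of any two distinct conjugates of $\alpha$ generates a $G$-invariant ideal.}

\begin{lemma}\label{total}
Suppose that $\OO_K=\Z[\alpha]$ and that, for some $r\in\Z$, every prime above $p$ contains $\alpha-r$. Then $p$ is totally ramified.
\end{lemma}

\begin{proof}
The ring $\OO_K/(p,\alpha-r)$ is a quotient of $\F_p$. Hence there is only one prime above $p$, and its residue field is $\F_p$.
\end{proof}

\subsection{Invariant principal ideals in cyclic fields}

Let $\Pi$ be the group of $G$-invariant principal fractional ideals of $K$, modulo those generated by rational numbers. Taking the valuation at one prime above each rational prime $\ell$ identifies $\Pi$ with a subgroup of $\bigoplus_\ell\Z/e_\ell\Z$. We write $\Pi$ additively. The following is classical; compare~\cite{Zan}.

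\begin{lemma}\label{herbrand}
Let $K$ be cyclic of degree $n$. Then $|\Pi|=n$ if $K$ is imaginary or has a unit of norm $-1$, and $|\Pi|=2n$ otherwise.
\end{lemma}

\begin{proof}
Hilbert's Theorem 90 gives $\Pi\cong H^1(G,\OO_K^\times)$. The Herbrand quotient $|\widehat H^0(G,\OO_K^\times)|/|H^1(G,\OO_K^\times)|$ is $1/n$ if $K$ is real and $2/n$ if $K$ is imaginary \cite[Ch.~IX, \S4]{Lang}. Finally, $\widehat H^0(G,\OO_K^\times)=\{\pm1\}/N(\OO_K^\times)$, and all norms from an imaginary field are positive.
\end{proof}

\subsection{Differences of roots of unity modulo a prime}

For a prime $p$ and a divisor $d$ of $p-1$, let $\mu_d$ be the subgroup of order $d$ in $\F_p^\times$.

\begin{theorem}[Hanson--Petridis {\cite[Theorem~1.2]{HP}}]\label{hp}
Let $d$ be a proper divisor of $p-1$. If $A,B\subset\F_p$ satisfy $A+B\subset\mu_d\cup\{0\}$, then $|A||B|\leq d+|B\cap(-A)|$.
\end{theorem}

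\begin{lemma}\label{roots}
Let $n\geq5$ divide $p-1$. Suppose that $(1-\omega)^{2n}$ takes the same value $C\in\F_p^\times$ for all $\omega\in\mu_n\setminus\{\pm1\}$. Then $p=n+1$ or $p=2n+1$.
\end{lemma}

\begin{proof}
Suppose that $n=6$. For $\omega$ of order $6$ we have $1-\omega=\omega^{-1}$, so $C=1$. For $\omega$ of order $3$ we have $(1-\omega)^2=-3\omega$, so $C=3^6$. Thus $p$ divides $728=2^3\cdot7\cdot13$, as required.

Suppose that $n=8$. The identity $(1-\omega)(1+\omega)=1-\omega^2$, for $\omega$ of order $8$, gives $C^2=C$. An element of order $4$ gives $C=2^8$. Thus $p$ divides $255$, and $p=17$.

For other $n$, put $d=\gcd(2n,p-1)$. It suffices to show that $d=p-1$, so assume otherwise. Let $\lambda=1-\omega_0$, where $\omega_0$ generates $\mu_n$. Suppose that $X,Y\subset\mu_n$ satisfy $X\cap(-Y)=\emptyset$. The hypothesis shows that $(x-y)/\lambda\in\mu_d\cup\{0\}$ for all $x\in X$ and $y\in Y$. By Theorem~\ref{hp},
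\[
|X||Y|\leq2n+|X\cap Y|.
\]
If $n$ is odd, take $X=Y=\mu_n$. Then $n^2\leq3n$, which is false. If $n\geq10$ is even, take for $X$ a union of $\lfloor n/4\rfloor$ pairs $\{\pm x\}$, and for $Y$ its complement in $\mu_n$. Then $(n^2-4)/4\leq2n$, which is also false.
\end{proof}

\section{The totally ramified case}

In this section $K$ and $p$ are as in Theorem~\ref{main3}, and $\OO_K=\Z[\alpha]$. The group $G=I_p$ is cyclic, and we fix a generator $\sigma$. Let $T$ be the set of totally ramified primes. If $\ell\in T$ and $\fl$ is the prime above it, then $\OO_K/\fl=\F_\ell$ and
\begin{equation}\label{norm}
N(x)\equiv x^n\pmod\fl\qquad(x\in\OO_K).
\end{equation}

\subsection{Primes that are not totally ramified}

For $\rho\neq1$, let $[\rho]\in\Pi$ be the class of the ideal $(\alpha-\rho\alpha)$. By (\ref{val}), its coordinate at $\ell$ is $i_\ell(\rho)$ modulo $e_\ell$. Lemma~\ref{ram}(c), applied at $p$, shows that $[\sigma]$ has order $n$. Put $m=|\Pi|/n$, which is $1$ or $2$ by Lemma~\ref{herbrand}. Then
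\begin{equation}\label{multiple}
m[\rho]\in\Z\,[\sigma]\qquad\mbox{for every $\rho\neq1$.}
\end{equation}

\begin{lemma}\label{other}
Every ramified prime $\ell\notin T$ has $e_\ell=2$. If $m=1$, then such a prime must be $2$, and it must be minimally ramified.
\end{lemma}

\begin{proof}
The coordinate of $[\sigma]$ at $\ell$ is zero, since $\sigma\notin I_\ell$. If $\tau$ generates $I_\ell$, then (\ref{multiple}) gives $e_\ell\mid m\,i_\ell(\tau)$. Now apply Lemma~\ref{ram}(c).
\end{proof}

\subsection{Wild total ramification}

\begin{lemma}\label{wild}
Suppose that some $\ell\in T$ divides $n$. Then $T=\{p\}$, and $n=\varphi(q)$ or $n=\varphi(q)/2$ for a power $q$ of $p$. In the second case $K$ has a unit of norm $-1$.
\end{lemma}

\begin{proof}
Write $n=e\ell^a$ with $a\geq1$ and $e\mid\ell-1$.

Suppose first that $\ell$ is odd. Let $\tau\in G$ have order $\ell$, and put $\delta=\alpha-\tau\alpha$. For $1\leq j<\ell$, the element
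\[
\eta_j=\frac{\alpha-\tau^j\alpha}{\alpha-\tau\alpha}=\sum_{s=0}^{j-1}\frac{\tau^s\delta}{\delta}
\]
is a unit by (\ref{val}), and it is congruent to $j$ modulo $\fl$ by (\ref{tame}). By (\ref{norm}),
\[
\pm1=N(\eta_j)\equiv j^n\equiv j^e\pmod\ell.
\]
Hence $e=\ell-1$ or $e=(\ell-1)/2$. In the second case, $N(\eta_j)=-1$ when $j$ is a quadratic non-residue.

It remains to show, for $\ell$ of either parity, that $T$ contains no prime $\ell'\neq\ell$; it then follows that $\ell=p$. Suppose that $\ell'$ is such a prime. A member of $T$ that divides $n$ must be the largest prime factor of $n$, so $\ell'\nmid n$. Thus $i_{\ell'}(\rho)=1$ for all $\rho\neq1$. By (\ref{multiple}), the element $m([\rho]-[\sigma])$ is a multiple of $[\sigma]$. Its coordinate at $\ell'$ vanishes, so it is zero. Taking the coordinate at $\ell$ gives
\begin{equation}\label{jump}
n\mid m\,\bigl(i_\ell(\rho)-i_\ell(\sigma)\bigr)\qquad\mbox{for every $\rho\neq1$.}
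\end{equation}

We evaluate the difference in (\ref{jump}) using Lemma~\ref{ram}. If $e>1$, then $\ell$ is odd and $\rho=\sigma^e$ gives the difference $e$, which contradicts (\ref{jump}). If $e=1$ and $a\geq2$, then $\rho=\sigma^\ell$ gives the difference $\ell$. This forces $n=4$ and $m=2$, so that $K$ is a real quartic field, contrary to hypothesis. Finally, if $e=a=1$, then $\ell=n\geq5$, which contradicts $e\geq(\ell-1)/2$.
\end{proof}

\subsection{Tame total ramification}

\begin{lemma}\label{tamecase}
Suppose that no member of $T$ divides $n$. Then $T=\{p\}$, and $n=p-1$ or $n=(p-1)/2$. In the second case $K$ has a unit of norm $-1$.
\end{lemma}

\begin{proof}
Let $\ell\in T$. Then $\ell$ is odd, and $\theta=\theta_\fl$ is an isomorphism from $G$ onto $\mu_n\subset\F_\ell^\times$. Choose $r\in\Z$ with $\alpha-r\in\fl$. Since $v_\fl(\alpha-\sigma\alpha)=1$, we have $v_\fl(\alpha-r)=1$. Applying (\ref{tame}) to $\alpha-r$, we obtain
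\begin{equation}\label{ratio}
u_\rho:=\frac{\alpha-\rho\alpha}{\alpha-\sigma\alpha}\equiv\frac{1-\theta(\rho)}{1-\theta(\sigma)}\pmod\fl\qquad(\rho\neq1).
\end{equation}

Suppose that $n=4$, so that $K$ is imaginary and $m=1$. By Lemma~\ref{other} and (\ref{val}), the element $u_{\sigma^2}$ is a unit or twice a unit. Its norm is therefore $1$ or $16$. By (\ref{norm}) and (\ref{ratio}), this norm is congruent to $-4$ modulo $\ell$. In both cases $\ell=5$, as required.

Now let $n\geq5$. If $\rho^2\neq1$, then by Lemma~\ref{other} the element $\rho$ lies in the inertia group of no prime outside $T$. So $u_\rho$ is a unit, and
\begin{equation}\label{sign}
\pm1=N(u_\rho)\equiv\left(\frac{1-\theta(\rho)}{1-\theta(\sigma)}\right)^{\!n}\pmod\ell.
\end{equation}
Lemma~\ref{roots} gives $\ell=n+1$ or $\ell=2n+1$.

If $\ell=n+1$, then every unit has norm $1$, by (\ref{norm}). We claim that if $\ell=2n+1$, then some unit has norm $-1$. For odd $n$, we may take the unit $-1$. For even $n$, we have $\ell\equiv1\pmod4$ and $\ell\geq13$. The group $\mu_n$ consists of the nonzero squares, and the $n$-th power map is the Legendre symbol. As $\omega$ runs over the squares other than $0$ and $1$, the element $1-\omega$ is a square $(\ell-5)/4$ times and a non-square $(\ell-1)/4$ times. Both counts are at least $2$, so both possibilities occur with $\omega\neq-1$. The claim now follows from (\ref{sign}).

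Thus $n+1$ and $2n+1$ cannot both belong to $T$, and $T=\{p\}$.
\end{proof}

\subsection{Proofs of Theorem~\ref{main3} and Corollary~\ref{cor}}

By Lemmas~\ref{wild} and~\ref{tamecase}, we have $T=\{p\}$, and $n=\varphi(q)$ or $\varphi(q)/2$ for a power $q$ of $p$. Let $\psi$ generate the group of Dirichlet characters of $K$. Write $\psi=\psi_p\psi'$, where $\psi_p$ has $p$-power conductor and $\psi'$ has conductor prime to $p$. The character $\psi_p$ has order $e_p=n$, so its field is $\Q(\zeta_q)$ or $\Q(\zeta_q)^+$, respectively. By Lemma~\ref{other}, the character $\psi'$ has order at most $2$, and its conductor divides $4$ if $m=1$.

If $n=\varphi(q)/2$, then $K$ has a unit of norm $-1$. Hence $K$ is real and $m=1$. Both $\psi$ and $\psi_p$ are even, so $\psi'$ is an even character of conductor dividing $4$. It is therefore trivial, and $K=\Q(\zeta_q)^+$.

If $n=\varphi(q)$ and $K$ is imaginary, then again $m=1$. Both $\psi$ and $\psi_p$ are odd, so $\psi'$ is trivial as before, and $K=\Q(\zeta_q)$.

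If $n=\varphi(q)$ and $K$ is real, then $\psi'$ is odd. It is the character of an imaginary quadratic field $k$ unramified at $p$, and $K=k(\zeta_q)^+$. This proves Theorem~\ref{main3}.

\medskip
In a field whose conductor is a power of $p$, the prime $p$ is totally ramified and no other prime ramifies. So Corollary~\ref{cor} follows, once we exclude real quartic fields. For such a field we have $p\equiv1\pmod8$. If it were monogenic, then the element $u_{\sigma^2}$ of (\ref{ratio}) would be a unit with norm congruent to $-4$ modulo $p$. This would force $p=3$ or $p=5$, which is impossible. \qed

\section{The imaginary case}

Let $K$ be an imaginary abelian field of degree $n>2$, and let $c\in G$ denote complex conjugation. The extension $K/K^+$ is ramified above $p$ exactly when $c\in I_p$.

\subsection{The conjugates of a generator in the complex plane}

\begin{theorem}[Ungar~\cite{Ung}]\label{ungar}
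Let $n$ be even. If $n$ points of the real plane are not all on one line, then the lines joining pairs of them have at least $n$ different directions.
\end{theorem}

\begin{proposition}\label{line}
Suppose that $\OO_K=\Z[\alpha]$ and that $c\in I_p$ for some prime $p$. Then either $K=\Q(\zeta_q)$ for a power $q$ of $p$, or $\alpha+\bar\alpha\in\Z$.
\end{proposition}

\begin{proof}
If the conjugates of $\alpha$ lie on a line, then this line is vertical, since it contains $\alpha$ and $\bar\alpha$. All conjugates of $\alpha+\bar\alpha$ are then equal, and $\alpha+\bar\alpha\in\Z$. So assume that the conjugates of $\alpha$ do not lie on a line.

Let $z$ be the difference of two distinct conjugates. Two such differences are parallel exactly when they have the same value of $z/\bar z$. The ideal $(z)$ is $G$-invariant, so $z/\bar z$ is a unit. All its conjugates have absolute value $1$, so it is a root of unity. By (\ref{tame}), it is congruent to $\pm1$ modulo a prime above $p$. It therefore lies in the group $W$ generated by $-1$ and the roots of unity of $p$-power order in $K$.

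Put $w=|W|$ and $L=\Q(W)$. Theorem~\ref{ungar} gives $w\geq n\geq4$. Hence $L=\Q(\zeta_q)$ for some power $q>2$ of $p$, and
\[
[K:L]\leq w/\varphi(w)\leq3.
\]
If $K$ is unramified outside $p$, then it lies between $L$ and $\Q(\zeta_{p^j})$ for some $j$. Every such field is cyclotomic of $p$-power conductor, and we are done. We may thus assume that another prime ramifies. Then $\Gal(K/L)=\langle\tau\rangle$ has order $2$ or $3$, and it is the inertia group of every ramified prime $\ell\neq p$.

We claim that such an $\ell$, and a prime $\fl$ above it, can be chosen so that the elements of $W$ are distinct modulo $\fa=\fl^{\,i_\ell(\tau)}$. This is clear if $\ell$ can be taken odd, since then $\ell\nmid w$. Otherwise $p$ is odd, $K$ is unramified outside $2p$, and $\langle\tau\rangle=I_2$ has order $2$. For large $j$, the degree $[\Q(\zeta_{p^j}):L]$ is odd. Hence $K=Lk$ for a quadratic field $k$ of $2$-power conductor. The element $c\in I_p$ fixes $k$, so $k=\Q(\sqrt2)$. Then $i_2(\tau)=3>2=v_\fl(2)$. For $\xi\in W\setminus\{1\}$, the element $1-\xi$ is either equal to $2$ or prime to $2$. This proves the claim.

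Now let $\rho\in G\setminus\langle\tau\rangle$ and $\tau'\in\langle\tau\rangle\setminus\{1\}$, and put
\[
z=\rho\alpha-\alpha,\qquad z'=\rho\alpha-\tau'\alpha.
\]
By (\ref{val}), the elements $z,z',\bar z,\bar z'$ are prime to $\fl$, and we have $z\equiv z'$ and $\bar z\equiv\bar z'$ modulo $\fa$. By the claim, $z/\bar z=z'/\bar z'$. Thus $\alpha$, $\tau'\alpha$, and $\rho\alpha$ lie on a line for all such $\rho$ and $\tau'$. Both sets of choices are nonempty, so all conjugates of $\alpha$ lie on one line. This is a contradiction.
\end{proof}

\begin{proposition}\label{three}
Suppose that $K$ is monogenic and that $c$ lies in the inertia group of some prime. Then one of the following holds:
\begin{itemize}
\item[{\rm (a)}] $K=\Q(\zeta_q)$ for a prime power $q$;
\item[{\rm (b)}] $K=\Q(\zeta_q-\zeta_q^{-1})$ for a power $q\geq16$ of $2$;
\item[{\rm (c)}] $\OO_K=\Z[\alpha]$ for a unit $\alpha$ with $\bar\alpha=-\alpha$.
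\end{itemize}
\end{proposition}

\begin{proof}
Let $\alpha$ be a generator. By Proposition~\ref{line}, we may assume that $t=\alpha+\bar\alpha$ lies in $\Z$. If $c\in I_p$, then every prime above $p$ contains $\alpha-\bar\alpha=2\alpha-t$. If this happens for an odd $p$, then $p$ is totally ramified by Lemma~\ref{total}, and Theorem~\ref{main3} gives (a).

Otherwise $c$ lies in $I_2$ and in no other inertia group. Then $t$ is even, and after translating $\alpha$ we may assume that $t=0$. By (\ref{val}), the ideal $(\alpha-\bar\alpha)=(2\alpha)$ is $G$-invariant and is divisible only by primes above $2$. If $\alpha$ is a unit, we have (c).

If $\alpha$ is not a unit, then it lies in every prime above $2$. So $2$ is totally ramified by Lemma~\ref{total}, and $i_2(c)>e_2$. By Lemma~\ref{ram}(b), the group $G=I_2$ is a cyclic $2$-group. All its nontrivial subgroups contain $c$, so no odd prime ramifies. The only imaginary cyclic field of degree $n\geq4$ and $2$-power conductor is $\Q(\zeta_{4n}-\zeta_{4n}^{-1})$, which gives (b).
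\end{proof}

\subsection{Cyclic fields generated by a purely imaginary unit}

In case (c) of Proposition~\ref{three}, we look for a totally ramified prime in $K^+$ instead.

\begin{lemma}\label{odd}
A monogenic cyclic field $F$ of odd degree greater than $1$ has a totally ramified odd prime.
\end{lemma}

\begin{proof}
The prime $2$ is unramified in $F$, by Lemma~\ref{ram}(b). Suppose that no prime is totally ramified, and let $\OO_F=\Z[y]$. For each generator $\sigma$ of $H=\Gal(F/\Q)$, the element $y-\sigma y$ is a unit by (\ref{val}). Let $\varepsilon(\sigma)=\pm1$ be its norm. Since $\sigma(y-\sigma^{-1}y)=-(y-\sigma y)$ and the degree is odd, we have $\varepsilon(\sigma^{-1})=-\varepsilon(\sigma)$.

Let $r$ be a prime dividing $|H|$, and let $S$ be the Sylow $r$-subgroup. The subfield of degree $r$ is ramified at some odd prime $\ell$. Then $I_\ell$ is not contained in the subgroup of index $r$, so $S\subset I_\ell$. If two generators $\sigma,\sigma'$ of $H$ differ by an element of $S$, then $\sigma y\equiv\sigma'y$ modulo every prime above $\ell$. Thus $\varepsilon(\sigma)\equiv\varepsilon(\sigma')\pmod\ell$, and the two signs are equal. We can pass from $\sigma$ to $\sigma^{-1}$ by inverting one Sylow component at a time. Hence $\varepsilon(\sigma^{-1})=\varepsilon(\sigma)$, a contradiction.
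\end{proof}

\begin{proposition}\label{unit}
Suppose that $K$ is cyclic and that $\OO_K=\Z[\alpha]$ for a unit $\alpha$ with $\bar\alpha=-\alpha$. Then $K$ is one of the fields in Theorem~$\ref{main1}${\rm (ii)}.
\end{proposition}

\begin{proof}
We have $(\alpha-\bar\alpha)=(2)$. By (\ref{val}), it follows that $i_2(c)=e_2$ and that $c\notin I_\ell$ for odd $\ell$. As $c$ is the only element of order $2$ in $G$, every odd prime has an inertia group of odd order. So the quadratic subfield of $K$ is ramified only at $2$, and $I_2$ is the Sylow $2$-subgroup of $G$. By Lemma~\ref{ram}(b), the equality $i_2(c)=e_2$ forces $2$ to be minimally ramified.

Therefore $K=F(\sqrt{-1})$, where $F=K^+$ is cyclic of odd degree $h=n/2\geq3$. Write $\alpha=y\sqrt{-1}$, with $y$ a unit of $F$. Since $\OO_K=\Z[y^2]+\Z[y^2]\alpha$, taking real elements gives $\OO_F=\Z[y^2]$. In particular, $\OO_F=\Z[y]$.

If $h\geq5$, then Lemma~\ref{odd} and Theorem~\ref{main3} show that $F=\Q(\zeta_q)^+$ for a power $q$ of an odd prime $p$, as the other fields in that theorem have even degree. Since $\varphi(q)/2$ is odd, we have $p\equiv3\pmod4$.

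The case $h=3$ was treated in~\cite{MNS}; we include a short argument. Changing the sign of $y$ if necessary, we may write its minimal polynomial as $x^3-ax^2+bx-1$. Let $\tau\in G$ have order $3$. The generator $c\tau$ of $G$ lies in no inertia group, so $\alpha-c\tau\alpha=(y+\tau y)\sqrt{-1}$ is a unit. The norm of $y+\tau y$ from $F$ to $\Q$ is $ab-1$. Hence $ab=0$ or $ab=2$. If $f$ is the conductor of $F$, comparing discriminants gives
\[
f^2=a^2b^2-4a^3-4b^3+18ab-27.
\]
For $ab=2$, the right side is $-23$ or $49$, so $f=7$. For $ab=0$, we have $f^2=-4u^3-27$ with $u=a+b\neq0$, and so
\[
(9+f)^3+(9-f)^3=(-6u)^3.
\]
Fermat's Last Theorem for exponent $3$ gives $f=9$. Thus $F$ is $\Q(\zeta_7)^+$ or $\Q(\zeta_9)^+$.
\end{proof}

\subsection{Conclusion: Proofs of Theorems~\ref{main1} and~\ref{main2}}

We first recall why the listed fields are monogenic (see also~\cite{G84,MNS,KNSU}). The ring of integers of $\Q(\zeta_q)$ is $\Z[\zeta_q]$.

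Let $q>3$ be odd, and put $F=\Q(\zeta_q)^+$ and $y=\zeta_q+\zeta_q^{-1}$. Then $y$ is a unit and $\OO_F=\Z[y]$. As $y^2-2$ is a conjugate of $y$, we also have $\OO_F=\Z[y^2]$. Hence $\Z[y\sqrt{-1}\,]=\OO_F[\sqrt{-1}\,]$. This is the ring of integers of $F(\sqrt{-1})$, because $F$ has odd discriminant.

Let $q\geq16$ be a power of $2$, and put $\zeta=\zeta_q$ and $\alpha=\zeta-\zeta^{-1}$. The field $\Q(\alpha)$ has index $2$ in $\Q(\zeta)$, and $\alpha=\zeta^{-1}(\zeta^2-1)$ has valuation $2$ at the prime of $\Q(\zeta)$ above $2$. So the minimal polynomial of $\alpha$ is Eisenstein at $2$. Its discriminant has no odd prime factor, since
\[
\alpha-(\zeta^j-\zeta^{-j})=(\zeta-\zeta^j)(1+\zeta^{-j-1}).
\]
Thus $\alpha$ is a generator.

\medskip
Now let $K$ be a monogenic field satisfying the hypothesis of Theorem~\ref{main2}. Its relative discriminant over $K^+$ is not $(1)$, so Proposition~\ref{three} applies. For any generator $\alpha$ we have $\OO_K=\OO_{K^+}[\alpha]$, so the relative discriminant is generated by $(\alpha-\bar\alpha)^2$. In case (c) it would be $(4)$. Hence (a) or (b) holds, which proves Theorem~\ref{main2}.

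\medskip
Finally, let $K$ be a monogenic imaginary cyclic field of degree greater than $2$. Some prime ramifies in its quadratic subfield. The inertia group of that prime has even order, and so contains $c$. Thus Proposition~\ref{three} applies. In case (a), the prime power $q$ must be odd because $K$ is cyclic, and we obtain family (i). Case (b) is family (iii). Case (c) gives family (ii), by Proposition~\ref{unit}. This proves Theorem~\ref{main1}. \qed

\end{document}
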